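\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Which linear maps have strong inner inverses?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16S50, 15A09, 20M18. Secondary: 16E50, 03E15.}
\keywords{strong inner inverse; inverse monoid; filtered vector space;
analytic set.}

\begin{abstract}
G.\,Bergman showed that an endomorphism $x$ of a vector space $V$ over a
division ring has a strong inner inverse if it is a direct sum of injective
maps, surjective maps, and maps of finite-dimensional spaces. We replace this
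hypothesis by a necessary and sufficient condition, valid in every dimension.
It holds whenever $\ker x$ is complete under the filtration
$\ker x\cap x^nV$; so, for example, every transpose has a strong inner inverse.

For $V$ of countable dimension we show that the condition reduces to the
closedness of a sum of two subspaces, one of which depends on the choice of a
complement. If the above filtration drops at all but finitely many steps, it
reduces further to $x(\bigcap x^nV)=\bigcap x^nV$. We determine exactly the
patterns of drops for which this equation suffices, and show that both
reductions fail in dimension $\aleph_1$. Finally, over a countable field, the
endomorphisms of a space of dimension $\aleph_0$ that have strong inner
inverses form a complete analytic set, so no Borel criterion exists.
\end{abstract}
\maketitle

\section{Background}\label{S.bkgd}

Let $V$ be a right vector space over a division ring $D$, and let
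$x\in\End(V)$. The equation $xyx=x$ can always be solved in $\End(V)$, and its
solutions are called \emph{inner inverses} of $x$. Bergman~\cite{B} calls $y$
a \emph{strong inner inverse} of $x$ if
\begin{equation}\label{d.rels}
x\,y^jx^j=y^{j-1}x^j\quad\text{and}\quad y^jx^j\,y=y^jx^{j-1}
\qquad\text{for all } j\geq1.
\end{equation}
These relations present the free inverse monoid $\F$ on one generator
\cite[Lemmas~1 and~2]{B}. In particular, they imply that $x^ny^nx^n=x^n$ for
all $n$, and that the idempotents $x^ny^n$ and $y^mx^m$ all commute. Nielsen
and \v{S}ter showed that in a von Neumann regular ring, any finite subset
of~\eqref{d.rels} can be solved for $y$ \cite[Theorem~4.8]{NS}. Our subject is
the solvability of the whole system.

The main theorem of~\cite{B}, Theorem~5, says that $x$ has a strong inner
inverse provided that
\begin{equation}\label{d.Bhyp}
\begin{minipage}[c]{0.85\textwidth}
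$V$ is a direct sum of $x$-invariant subspaces, each of which is
finite-dimensional, or is mapped injectively by $x$, or is mapped onto itself
by $x$.
\end{minipage}
\end{equation}
It adds that if the summands include a nilpotent Jordan block of every size,
then the resulting action of the monoid ring $D\F$ can be made faithful. In the
other direction, writing $V_\infty=\bigcap_n x^nV$, the condition
\begin{equation}\label{d.inf}
xV_\infty=V_\infty
\end{equation}
is necessary \cite[Lemma~8]{B}. For maps of sets its analog is also sufficient
\cite[Theorem~13]{B}. That it is not sufficient for linear maps was discovered
by Nielsen. His example is reported, but not described, at the end of
\cite[\S7]{B}, and it may overlap with those of \S\ref{S.ceg} below. We know of
no later work narrowing the gap between \eqref{d.Bhyp} and~\eqref{d.inf}.

After setting up notation in \S\ref{S.filt}, we obtain in \S\ref{S.crit} a
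necessary and sufficient condition (Theorem~\ref{T.crit}). In \S\ref{S.compl}
we use it to find exactly which filtered kernels force the existence of a
strong inner inverse (Theorem~\ref{T.compl}). The three sorts of summand
in~\eqref{d.Bhyp} all belong to the simplest case of that result, where the
filtration is eventually constant. In \S\ref{S.ctbl} we obtain a much more
explicit criterion in countable dimension (Theorem~\ref{T.ctbl}). The last two
sections show that this criterion neither extends to larger dimensions nor can
be replaced by one resembling~\eqref{d.inf}.

We borrow two standard devices from the theory of valued vector spaces
(see~\cite{Fuchs}): Ingleton's argument for extending maps into a complete
space~\cite{Ing}, and the splitting of filtrations in countable dimension
(cf.~\cite{Brown}). Both are proved here in the forms needed. Our examples are
pure submodules of completions, built from sufficiently independent power
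series, a method familiar from abelian group theory (e.g.,~\cite{Corner}).

\section{Some subspaces determined by $x$}\label{S.filt}

We write $\N=\{0,1,\dots\}$, and ``countable'' includes ``finite''. Given
$x\in\End(V)$, let
\[
K=\ker x,\qquad K_n=K\cap x^nV,\qquad T=\textstyle\bigcup_n\ker x^n,\qquad
I=\{n\in\N\mid K_n\neq K_{n+1}\}.
\]
If $x$ is a direct sum of nilpotent Jordan blocks, then $n\in I$ just when a
block of size $n+1$ occurs. By a \emph{filtered space} we mean a vector space
with a descending chain of subspaces, indexed by $\N$ and beginning with the
whole space. Thus $K$ is a filtered space, the \emph{filtered kernel} of $x$.

The \emph{closure} of a subspace $U\subseteq V$ is
$\ov U=\bigcap_n(U+x^nV)$, and $U$ is \emph{closed} if $U=\ov U$. Closures are
closed, and $\ov 0=V_\infty$. Note that $\ov U+K$ is closed if and only if it
equals $\ov{U+K}$.

\begin{definition}
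A \emph{filtered retraction} is a linear map $\pi:V\to K$ which is the identity
on $K$ and satisfies $\pi(x^nV)\subseteq K_n$ for all $n$. A \emph{transversal}
is a subspace $P$ such that $V=P\oplus(xV+T)$. For a transversal $P$ we put
\[
N_P=\textstyle\sum_{i\in\N\setminus I}x^iP.
\]
\end{definition}

Transversals always exist. Filtered retractions need not, as one sees by taking
$N=0$ in the next lemma.

\begin{lemma}\label{L.closed}
\textup{(i)} Condition~\eqref{d.inf} holds if and only if $V_\infty+K$ is
closed.

\textup{(ii)} If some filtered retraction annihilates the subspace $N$, then
$\ov N+K$ is closed.
\end{lemma}

\begin{proof}
(i) Since $K+x^nV=x^{-1}(x^{n+1}V)$, we have $\ov K=x^{-1}(V_\infty)$, while
$V_\infty+K=x^{-1}(xV_\infty)$. Two subspaces of $xV$ are equal if and only if
their inverse images are.

(ii) Let $\pi$ be such a retraction. Then $1-\pi$ carries $N+K+x^nV$ into
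$N+x^nV$. So if $v\in\ov{N+K}$, then $v-\pi v\in\ov N$.
\end{proof}

A transversal allows us to expand vectors, modulo $T$, in powers of $x$.

\begin{lemma}\label{L.coeff}
Let $P$ be a transversal. There are linear maps $\alpha_i:V\to P$ $(i\in\N)$
such that
\begin{equation}\label{d.alpha}
\alpha_i(T+x^{i+1}V)=0,\qquad \alpha_i(x^jp)=\delta_{ij}\,p\quad(p\in P,\ j\in\N).
\end{equation}
If $M$ is a subspace of $\sum_ix^iP$, then $M\cap K=0$, and
\begin{equation}\label{d.orth}
m\in\ov M,\quad z\in K,\quad m+z\in x^nV\quad\Longrightarrow\quad z\in K_n.
\end{equation}
\end{lemma}

\begin{proof}
On $V/T$ the map $x$ is injective, and $P$ embeds in $V/T$ as a complement of
$x(V/T)$. Hence
$V/T=P\oplus xP\oplus\dots\oplus x^iP\oplus x^{i+1}(V/T)$. Define $\alpha_i(v)$
by letting $x^i\alpha_i(v)$ be the component of $v+T$ in $x^iP$. This
gives~\eqref{d.alpha}, from which $M\cap K=0$ follows.

In~\eqref{d.orth} we may change $m$ by an element of $x^nV$, and so assume that
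$m=\sum x^ip_i\in M$, with $p_i\in P$. Then $p_i=\alpha_i(m+z)=0$ for $i<n$.
So $m$, and hence $z$, lies in $x^nV$.
\end{proof}

\section{A criterion valid in every dimension}\label{S.crit}

To give $y$ with $xyx=x$ and $yxy=y$ is to give a complement of $K$ and a
complement of $xV$, which become the image and the kernel of $y$. The first
family of relations in~\eqref{d.rels} constrains the former, and leads to a
filtered retraction. The second family ties the two complements together. It
turns out that the part of $\ker y$ lying in $T$ can always be supplied, so
that only a transversal needs attention.

\begin{theorem}\label{T.crit}
An endomorphism $x$ of a vector space $V$ over a division ring has a strong
inner inverse if and only if there exist a filtered retraction $\pi$ and a
transversal $P$ such that
\begin{equation}\label{d.crit}
\pi(x^nP)\cap K_{n+1}=0\qquad\text{for all } n\in\N.
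\end{equation}
In that case $\pi(N_P)=0$, so $\ov{N_P}+K$ is closed.
\end{theorem}

\begin{proof}
Suppose $y$ is a strong inner inverse. Then $\pi=1-yx$ is a projection onto
$K$. It commutes with $x^ny^n$, a projection onto $x^nV$, so it is a filtered
retraction. The space $C=(1-xy)V$ is a complement of $xV$, and so contains a
transversal $P$. The second relation of~\eqref{d.rels} with $j=n+1$ says that
$y^{n+1}x^nC=0$. Hence $x^{n+1}y^{n+1}$ annihilates $x^nC$, and therefore also
$\pi(x^nC)$. But it is the identity on $K_{n+1}$. So
\begin{equation}\label{d.critC}
\pi(x^nC)\cap K_{n+1}=0,
\end{equation}
which gives~\eqref{d.crit}.

Conversely, let $\pi$ be a filtered retraction, and let $y_0:xV\to\ker\pi$ be
the inverse of the bijection $x:\ker\pi\to xV$. Thus $y_0x=1-\pi$, and
$y_0(x^{n+1}V)\subseteq x^nV$. So $y_0^n$ is defined on $x^nV$, and there
$x^my_0^n=y_0^{n-m}$ for $m\leq n$. For $z\in K_n$, the vector $x^my_0^nz$
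therefore lies in $\ker\pi$ if $m<n$, equals $z$ if $m=n$, and is zero if
$m>n$. Thus
\begin{equation}\label{d.delta}
\pi x^my_0^nz=\delta_{mn}\,z\qquad(z\in K_n).
\end{equation}

Now let $P$ satisfy~\eqref{d.crit}. We can choose subspaces
$S_n\supseteq\pi(x^nP)$ with $K_n=S_n\oplus K_{n+1}$. Put
\[
C_n=y_0^nS_n,\qquad C=P+\textstyle\sum_nC_n.
\]
Then $x^n$ maps $C_n$ bijectively to $S_n$, and by~\eqref{d.delta},
\begin{equation}\label{d.inS}
\pi(x^nC)\subseteq S_n\qquad(n\in\N).
\end{equation}

We claim that $V=C\oplus xV$. If $x^{n+1}t=0$, then $x^nt\in K_n$, say
$x^nt=s+x^{n+1}w$ with $s\in S_n$, and then $t-y_0^ns-xw\in\ker x^n$. By
induction, $T\subseteq xV+\sum C_n$, whence $V=C+xV$. Next suppose that
$p+c_0+\dots+c_n\in xV$, with $p\in P$ and $c_i\in C_i$. Since the $c_i$ lie in
$T$, we have $p=0$. Applying $x^n$ gives $x^nc_n\in S_n\cap K_{n+1}=0$, so
$c_n=0$. In the same way $c_{n-1},\dots,c_0$ vanish in turn. This proves the
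claim.

Let $y$ agree with $y_0$ on $xV$, and be zero on $C$. Then $xy$ is the
projection onto $xV$ along $C$. The first relation of~\eqref{d.rels} holds
because $y^{j-1}x^jV\subseteq xV$. The second, with $j=n+1$, says that
$y^nx^nC\subseteq\ker y=C$. This is clear for $n=0$. It follows for all $n$ by
induction, since for $c\in C$,
\[
y^{n+1}x^{n+1}c=y^n(1-\pi)x^nc=y^nx^nc-y^n\pi x^nc,
\]
and the last term lies in $C_n$ by~\eqref{d.inS}.

Finally, if $n\notin I$ then $\pi(x^nP)\subseteq K_n=K_{n+1}$, so
\eqref{d.crit} forces $\pi(x^nP)=0$. Now apply Lemma~\ref{L.closed}(ii).
\end{proof}

The question of faithfulness is easily separated from that of existence. Over a
field, the next statement is contained in \cite[Corollary~16]{B}.

\begin{corollary}\label{C.faithful}
Suppose $x$ has a strong inner inverse. Then it has one for which $D\F$ acts
faithfully on $V$ if and only if $I=\N$.
\end{corollary}

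\begin{proof}
Take $y$ as constructed above. For $n\in I$ and $0\neq c\in C_n$, the vectors
$c,xc,\dots,x^nc$ are a basis of a subspace on which $x$ and $y$ act as the
forward and backward truncated shifts. The proof of the second part of
\cite[Theorem~5]{B} shows that $D\F$ acts faithfully whenever there is such a
subspace for every $n$. If $n\notin I$, on the other hand, then
by~\eqref{d.critC}, $(1-yx)x^n(1-xy)$ acts as zero for every strong inner
inverse $y$. This element of $D\F$ is nonzero, since it does not vanish for the
truncated shifts in dimension $n+1$.
\end{proof}

For any filtered space $K$, let $R(K)=\bigoplus_{n\geq0}K_n\xi^n$, where $\xi$
is a formal symbol. Let $x$ send $z\xi^n$ to $z\xi^{n-1}$ for $n>0$, and to $0$
for $n=0$. (This is a variant of the Rees module construction.) Then $x$ is
locally nilpotent, its filtered kernel is $K$, and taking constant terms is a
filtered retraction.

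\begin{corollary}\label{C.nil}
A locally nilpotent $x$ has a strong inner inverse if and only if $V\cong R(K)$
by an isomorphism respecting $x$. Thus, up to isomorphism, each filtered space
is the filtered kernel of exactly one locally nilpotent map having a strong
inner inverse.
\end{corollary}

\begin{proof}
Here the only transversal is $0$, so the criterion asks just for a filtered
retraction, and $R(K)$ has one. Conversely, given a filtered retraction $\pi$,
the map $v\mapsto\sum_n(\pi x^nv)\xi^n$ from $V$ to $R(K)$ commutes with $x$. It
is surjective by~\eqref{d.delta}. It is injective because it is injective on
$K$, which has nonzero intersection with every nonzero invariant subspace.
\end{proof}

Nielsen observed that for maps of sets, solvability of the relations in~(b)
below implies solvability of~\eqref{d.rels}; see \cite[\S7]{B}. For linear maps
this is true up to direct summands, though we shall see in \S\ref{S.ceg} that
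it is not true outright.

\begin{corollary}\label{C.summand}
The following are equivalent.

\textup{(a)} There is a filtered retraction $V\to K$.

\textup{(b)} Some $y\in\End(V)$ satisfies $xyx=x$ and $x^{n-1}y^nx^n=yx^n$ for
all $n\geq1$.

\textup{(c)} For some endomorphism $x'$ of a space $V'$, the map $x\oplus x'$
has a strong inner inverse.
\end{corollary}

\begin{proof}
Given~(a), any linear extension of the map $y_0$ above satisfies~(b).
Given~(b), we have $yx^{n+1}V\subseteq x^nV$, so $1-yx$ is a filtered
retraction. Given~(c), we get~(a) by restricting a filtered retraction for
$x\oplus x'$ to $V$, and then projecting to $V$.

To get (c) from (a), let $\pi$ be a filtered retraction and $P$ any
transversal. Let $K'=P^{\N}$, with $K'_n$ consisting of the sequences whose
first $n$ terms are zero. Let $V'=R(K')$, with its filtered retraction $\pi'$.
Then $P$ is a transversal in $V\oplus V'$, and by~\eqref{d.alpha},
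\[
(v,v')\ \longmapsto\ \bigl(\pi v,\ \pi'v'+(\alpha_i(v))_{i\in\N}\bigr)
\]
is a filtered retraction. For $p\in P$, the second component of the image of
$(x^np,0)$ has $p$ as its term of index $n$, so it lies in $K'_{n+1}$ only if
$p=0$. Hence \eqref{d.crit} holds.
\end{proof}

\section{Complete kernels}\label{S.compl}

Call a filtered space $K$ \emph{complete} if the natural map
$K\to\varprojlim K/K_n$ is surjective. We do not require it to be injective.

\begin{theorem}\label{T.compl}
Every endomorphism whose filtered kernel is complete has a strong inner
inverse. Conversely, every filtered space that is not complete is the filtered
kernel of an endomorphism having no strong inner inverse.
\end{theorem}

\begin{proof}
Suppose $K$ is complete, and take any transversal $P$. By Lemma~\ref{L.coeff},
the sum $U=K+\sum_ix^iP$ has a projection $\pi$ onto $K$ along $\sum_ix^iP$, and
\begin{equation}\label{d.partial}
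\pi(U\cap x^nV)\subseteq K_n\qquad(n\in\N).
\end{equation}
An extension of $\pi$ to $V$ that retains this property will
satisfy~\eqref{d.crit}. By Zorn's Lemma, it is enough to show that any linear
map $\pi:U\to K$ satisfying~\eqref{d.partial}, on any subspace $U$, can be so
extended to $U+vD$, where $v\notin U$.

If there is a largest $n$ with $v\in U+x^nV$, we may assume $v\in x^nV$, and we
put $\pi v=0$. If $u+vd\in x^mV$ with $u\in U$ and $d\neq0$, then $m\leq n$, so
$u\in x^mV$ and $\pi u\in K_m$, as required. If there is no largest $n$, choose
$u_n\in U$ with $v-u_n\in x^nV$ for all $n$. Then $\pi u_{n+1}-\pi u_n\in K_n$,
so by completeness we can take $\pi v\in K$ congruent to $\pi u_n$ modulo $K_n$
for all $n$. If now $u+vd\in x^nV$, then $u+u_nd\in U\cap x^nV$, so
$\pi u+(\pi v)d\in K_n$.

For the converse, suppose $K$ is not complete. Then there are $z_i\in K_i$ such
that no element of $K$ is congruent to $z_0+\dots+z_{n-1}$ modulo $K_n$ for all
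$n$. Form $V$ by adjoining to $R(K)$ new basis vectors $w_n$
$(n\in\mathbb Z)$, with
\[
xw_{n+1}=w_n-z_n\xi^n\quad(n\geq0),\qquad xw_{n+1}=w_n\quad(n<0).
\]
Since $x$ is injective on $V/R(K)$, we have $\ker x\subseteq R(K)$ and
$x^nV\cap R(K)=x^nR(K)$. So the filtered kernel is still $K$. But
$w_0=z_0+\dots+z_{n-1}+x^nw_n$ for all $n\geq0$, which leaves no possible value
for a filtered retraction at $w_0$.
\end{proof}

\begin{corollary}\label{C.compl}
The map $x$ has a strong inner inverse in each of the following cases.

\textup{(i)} $I$ is finite. This holds, in particular, if the kernel or the
cokernel of $x$ is finite-dimensional.

\textup{(ii)} $V$ is the dual of a left vector space $W$, and $x$ is the
transpose of an arbitrary endomorphism $f$ of $W$.
\end{corollary}

\begin{proof}
(i) An eventually constant filtration is complete. Clearly $I$ is finite if $K$
is finite-dimensional. Also, $K_n/K_{n+1}$ is isomorphic to the kernel of the
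surjection $x^nV/x^{n+1}V\to x^{n+1}V/x^{n+2}V$ induced by $x$, so $I$ is
finite if $V/xV$ is finite-dimensional.

(ii) Here $x^nV$ is the annihilator of $\ker f^n$, so $K_n$ is the annihilator
of $W_n=fW+\ker f^n$, and $K/K_n$ is the dual of $W_n/fW$. A compatible family
of functionals on the spaces $W_n/fW$ defines a functional on their union,
which extends to $W/fW$. So $K$ is complete.
\end{proof}

\section{In countable dimension, closedness is enough \dots}\label{S.ctbl}

We now aim for a converse to the last sentence of Theorem~\ref{T.crit}. The
following standard fact will let us construct filtered retractions without
completeness.

\begin{lemma}\label{L.split}
Let $Z=F_0\supseteq F_1\supseteq\cdots$ be a filtered space of countable
dimension with $\bigcap F_n=0$. Then there are subspaces $G_i$ such that
$F_n=\bigoplus_{i\geq n}G_i$ for all $n$.
\end{lemma}

\begin{proof}
Write $Z$ as the union of a chain $Z_0\subseteq Z_1\subseteq\cdots$ of
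finite-dimensional subspaces. For each $i$, choose complements $G_{i,m}$ of
$Z_m\cap F_{i+1}$ in $Z_m\cap F_i$ which increase with $m$. This is possible
because $G_{i,m}\cap F_{i+1}=0$. Since $Z_m\cap F_i=0$ for large $i$, we have
$Z_m\cap F_n=\bigoplus_{i\geq n}G_{i,m}$. Put $G_i=\bigcup_mG_{i,m}$.
\end{proof}

In the proof of Theorem~\ref{T.compl} we made $\pi$ vanish on every $x^iP$. By
Lemma~\ref{L.closed}(ii), that would require $\ov{\sum_ix^iP}+K$ to be closed,
which is more than we wish to assume. Instead, for $i\in I$, we shall let $\pi$
have rank at most one on $x^iP$, with its kernel there chosen by a diagonal
argument.

\begin{proposition}\label{P.key}
Suppose that for some transversal $P$, the subspace $\ov{N_P}+K$ is closed and
of countable codimension in $V$. Then $x$ has a strong inner inverse.
\end{proposition}

\begin{proof}
Write $N=N_P$, take the maps $\alpha_i$ of Lemma~\ref{L.coeff}, and let
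\[
W=\{v\in V\mid\alpha_i(v)=0\text{ for all but finitely many } i\in I\}.
\]
For $i\in I$, the map $\alpha_i$ annihilates $N+K+x^{i+1}V$. So $W$ contains
$\ov N+K$, and has a complement $U$ of countable dimension. Write $U$ as the
union of a chain of finite-dimensional subspaces $U_m$ $(m\in\N)$.

Our first step is to choose linear functionals $\lambda_i:P\to D$, with
$\lambda_i=0$ for $i\notin I$, such that
\begin{equation}\label{d.detect}
\text{if $\lambda_i\alpha_i(v)=0$ for all $i$, then $v\in W$.}
\end{equation}
We do this in stages. At stage $m$ we define $\lambda_i$ for finitely many new
indices $i\in I$, so that the common kernel of these new maps
$\lambda_i\alpha_i$ meets $U_m$ in zero. Namely, as long as that intersection
contains some $u\neq0$, the fact that $u\notin W$ lets us pick an unused
$i\in I$ with $\alpha_i(u)\neq0$, and then $\lambda_i$ with
$\lambda_i\alpha_i(u)\neq0$. This lowers the dimension of the intersection, so
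the stage terminates. For indices never used, let $\lambda_i=0$. Each nonzero
$u\in U$ now has $\lambda_i\alpha_i(u)\neq0$ for infinitely many $i\in I$. The
same then holds for every element of $u+W$, proving~\eqref{d.detect}.

Next, put
\[
M=\textstyle\sum_ix^i(\ker\lambda_i)\supseteq N,\qquad H=\ov M+K.
\]
We claim that $H$ is closed. By~\eqref{d.alpha},
\begin{equation}\label{d.kill}
\lambda_i\alpha_i\text{ annihilates } M+K+x^{i+1}V,
\text{ which contains }\ov{M+K}.
\end{equation}
Let $v\in\ov{M+K}$. By \eqref{d.kill} and~\eqref{d.detect}, the sum
$w=\sum_{i\in I}x^i\alpha_i(v)$ is finite and lies in $M$. So $v'=v-w$ lies in
$\ov{M+K}$, and $\alpha_i(v')=0$ for all $i\in I$. For any $n$ we can write
\[
v'\equiv\textstyle\sum_{i<n}x^ip_i+z\pmod{x^nV},\qquad p_i\in P,\ z\in K.
\]
Here $p_i=\alpha_i(v')$, which vanishes for $i\in I$, so $v'\in N+K+x^nV$. Thus
$v'\in\ov{N+K}=\ov N+K\subseteq H$, and so $v\in H$, as claimed.

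We can now construct $\pi$. Since $M\cap K=0$, there is a subspace $M'$ with
$M\subseteq M'\subseteq\ov M$ and $H=M'\oplus K$. On $H$, let $\pi$ be the
projection onto $K$ along $M'$. By~\eqref{d.orth},
$\pi(H\cap x^nV)\subseteq K_n$. As $H$ is closed and of countable codimension,
Lemma~\ref{L.split} applies to $V/H$, filtered by the images of the $x^nV$.
Lifting the resulting summands isomorphically to subspaces $G_i\subseteq x^iV$,
we get
\begin{equation}\label{d.decomp}
x^nV=(H\cap x^nV)\oplus\textstyle\bigoplus_{i\geq n}G_i\qquad(n\in\N).
\end{equation}
Hence any choice of linear maps $G_n\to K_n$ extends $\pi$ to a filtered
retraction.

If $\lambda_n=0$, we take the zero map on $G_n$. In this case
$x^nP\subseteq M$, so \eqref{d.crit} holds for $n$. If $\lambda_n\neq0$, then
$n\in I$. Choose $z_n\in K_n\setminus K_{n+1}$, and $p_n\in P$ with
$\lambda_n(p_n)=1$, and use~\eqref{d.decomp} to write
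\[
x^np_n=h_n+g_n+r_n,\qquad h_n\in H\cap x^nV,\quad g_n\in G_n,\quad
r_n\in x^{n+1}V.
\]
By~\eqref{d.kill}, $\lambda_n\alpha_n(g_n)=1$, so $g_n\neq0$. We can therefore
choose the map $G_n\to K_n$ so that $\pi g_n=z_n-\pi h_n$. Then
$\pi(x^np_n)\in z_n+K_{n+1}$. Since $\pi$ annihilates $x^n(\ker\lambda_n)$, the
space $\pi(x^nP)$ is spanned by this one vector, and \eqref{d.crit} again
holds. Theorem~\ref{T.crit} completes the proof.
\end{proof}

This yields our main result on spaces of countable dimension.

\begin{theorem}\label{T.ctbl}
Let $x$ be an endomorphism of a vector space $V$ over a division ring, and
suppose that $V$, or merely $V/V_\infty$, has countable dimension. Then $x$ has
a strong inner inverse if and only if
\begin{equation}\label{d.main}
\ov{N_P}+\ker x\ \text{ is closed for some transversal } P.
\end{equation}
If $I$ is finite or cofinite, or if $V=xV+T$, then $x$ has a strong inner
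inverse if and only if $xV_\infty=V_\infty$.

Moreover, $x$ has a strong inner inverse for which $D\F$ acts faithfully if and
only if $xV_\infty=V_\infty$ and $I=\N$.
\end{theorem}

\begin{proof}
As $\ov{N_P}\supseteq V_\infty$, the first assertion follows from
Theorem~\ref{T.crit} and Proposition~\ref{P.key}.

Condition~\eqref{d.inf} is always necessary, so for the second assertion let us
assume it. If $I$ is finite, Corollary~\ref{C.compl} applies. If $V=xV+T$, then
$P=0$, and \eqref{d.main} holds by Lemma~\ref{L.closed}(i). If $I$ is cofinite,
take any transversal $P$ and any $v\in\ov{N_P+K}$. For $n$ exceeding all
elements of $\N\setminus I$, write $v\equiv\sum_{i\notin I}x^ip_i+z$ modulo
$x^nV$, with $p_i\in P$ and $z\in K$. Then $p_i=\alpha_i(v)$, independently of
$n$. So $v-\sum_{i\notin I}x^i\alpha_i(v)$ lies in $\ov K=V_\infty+K$, whence
$v\in\ov{N_P}+K$. Thus \eqref{d.main} holds.

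The last assertion follows from the second and Corollary~\ref{C.faithful}.
\end{proof}

\begin{corollary}\label{C.stable}
Suppose $V/V_\infty$ has countable dimension, and let $x'$ be the direct sum of
one nilpotent Jordan block of each size. Then $x\oplus x'$ has a strong inner
inverse if and only if $x$ satisfies~\eqref{d.inf}. In particular,
\eqref{d.inf} is then equivalent to the conditions of
Corollary~\ref{C.summand}.
\end{corollary}

\begin{proof}
Adding $x'$ leaves $V_\infty$ unchanged and makes $I=\N$. For the last
sentence, note also that a filtered retraction gives~\eqref{d.inf}, by
Lemma~\ref{L.closed}.
\end{proof}

Since the relations~\eqref{d.rels} can be checked componentwise, any direct sum
or direct product of maps covered by the first part of Theorem~\ref{T.compl},
or by Proposition~\ref{P.key}, has a strong inner inverse acting componentwise.
Together with the proof of Corollary~\ref{C.faithful}, this contains both parts
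of \cite[Theorem~5]{B}, where every summand has $I$ finite.

For an illustration of what is gained, let $b_i$ generate a copy of
$D[x]/(x^{i+1})$ for each $i\in\N$. Let $V$ be \emph{any} invariant subspace of
countable dimension in the product of these modules which contains their direct
sum $B$. Then $V_\infty=0$ and $I=\N$. So $x$ has a strong inner inverse on
$V$, whether or not $V$ is invariant under the componentwise backward shift.
Such spaces need not satisfy~\eqref{d.Bhyp}. Indeed, \eqref{d.Bhyp} implies
$\ov T=T+V_\infty$, as one checks on each summand. But if $V$ is spanned by $B$
and the vectors $\sum_{i\geq\max(m,0)}x^{i-m}b_{2i}$ $(m\in\mathbb Z)$, then $x$
is bijective on $V/B\neq0$, so $T=B$ while $\ov T=V$.

\section{\dots and the hypotheses cannot be weakened}\label{S.ceg}

Our examples all come from one construction. Let $k$ be a field and
$I\subseteq\N$ an infinite set. For $i\in I$, let $b_i$ generate a copy of
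$k[x]/(x^{i+1})$, and for $i\notin I$ let $b_i=0$. Let $B$ be the direct sum of
these modules, and let $B'$ be the subspace of their product spanned by $B$ and
the vectors
\[
z^{(m)}=\textstyle\sum_{i\geq m}x^{i-m}b_i\qquad(m\in\N).
\]
Put $z=z^{(0)}$ and $\sigma_n=\sum_{i<n}x^ib_i$. Then
\[
xz=0,\qquad xz^{(m+1)}=z^{(m)}-b_m,\qquad z-\sigma_n=x^nz^{(n)}.
\]
So $x$ is locally nilpotent on $B'$, which is therefore a $k[[x]]$-module.
Looking at components, we see that $B\cap x^nB'=x^nB$ and $\bigcap_nx^nB'=0$.
As $z\notin B$, we can identify $B'/B$ with
\[
E=k((x))/xk[[x]]
\]
by sending $z^{(m)}$ to the class of $x^{-m}$. Being divisible, $E$ is an
injective $k[x]$-module. We write $[t]$ for the image in $E$ of $t\in B'$, and
$u_{<n}$ for the sum of the terms of degree less than $n$ in a power series
$u$.

Let $L$ be a $k[x]$-module on which $x$ is injective, with $\bigcap_nx^nL=0$.
For a homomorphism $\varphi:L\to E$, define
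\[
V(\varphi)=\{(t,g)\in B'\oplus L\mid[t]=\varphi(g)\},
\]
and identify $B$ with $B\oplus0\subseteq V(\varphi)$.

\begin{lemma}\label{L.model}
For $V=V(\varphi)$ we have $T=B$, $V/T\cong L$, and
\begin{equation}\label{d.pure}
x^nV=V\cap(x^nB'\oplus x^nL).
\end{equation}
Hence $V_\infty=0$, the space $K_n$ has basis
$\{x^ib_i\mid i\in I,\ i\geq n\}$, and the set $I$ attached to $x$ is the given
one. Moreover,
\begin{equation}\label{d.nolimit}
\text{no element of $K$ is congruent to $\sigma_n$ modulo $K_n$ for all $n$.}
\end{equation}
\end{lemma}

\begin{proof}
The projection $V\to L$ is surjective with kernel $B$, which gives the first
two assertions. Suppose $(t,x^ng)\in V$ with $t\in x^nB'$ and $g\in L$. Choose
$(t',g)\in V$. Then $(t,x^ng)-x^n(t',g)$ lies in $B\cap x^nB'=x^nB$. This
proves~\eqref{d.pure}, from which the next sentence follows. An element as
in~\eqref{d.nolimit} would involve infinitely many of the basis vectors
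$x^ib_i$.
\end{proof}

If $k$ is the prime field of $D$, then as a $k[x]$-module, $V\otimes_kD$ is a
direct sum of copies of $V$. So its subspaces $x^n(V\otimes_kD)$, $K_n$, $T$
and $(V\otimes_kD)_\infty$ come from those of $V$ by extension of scalars, and
\eqref{d.nolimit} remains true.

We first show that the finite and cofinite sets are the only sets $I$ for which
\eqref{d.inf} always suffices in countable dimension.

\begin{proposition}\label{P.gaps}
Let $D$ be a division ring, and $I\subseteq\N$ a set which is neither finite
nor cofinite. Then there is an endomorphism of a $D$-vector space of dimension
$\aleph_0$, having this set $I$ and having $V_\infty=0$, which has no strong
inner inverse.
\end{proposition}

\begin{proof}
Let $k$ be the prime field of $D$. Uncountably many series in $k[[x]]$ involve
only exponents outside $I$. Since $k$ is countable, one of them, $u$, is
transcendental over $k(x)$. Let $L=k[x,x^{-1},u]\cap k[[x]]$, and note that
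$L\cap x^nk[[x]]=x^nL$. We shall construct $\varphi:L\to E$ such that
\begin{equation}\label{d.twist}
\varphi(ug)=u\,\varphi(g)+g(0)[z]\qquad(g\in L).
\end{equation}

Let $L_d$ consist of the elements of $L$ of degree at most $d$ in $u$, with
$L_{-1}=0$. Start with $\varphi=0$ on $L_0$. Suppose $\varphi$ is defined on
$L_d$ and satisfies~\eqref{d.twist} for $g\in L_{d-1}$. Since $x[z]=0$,
formula~\eqref{d.twist} defines a $k[x]$-homomorphism on $uL_d$. It agrees with
$\varphi$ on $L_d\cap uL_d=uL_{d-1}$. So we get a homomorphism on $L_d+uL_d$,
which extends to $L_{d+1}$ because $E$ is injective. This constructs $\varphi$.

Let $V=V(\varphi)$. By~\eqref{d.twist}, the formula
$\theta(t,g)=(ut+g(0)z,\ ug)$ defines a linear map $\theta:V\to V$. Also,
$\varepsilon(t,g)=g(0)$ is a nonzero functional annihilating $xV+T$.
By~\eqref{d.pure},
\[
\theta v\equiv u_{<n}\,v+\sigma_n\,\varepsilon(v)\pmod{x^nV}
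\qquad(v\in V,\ n\in\N).
\]
These congruences are linear in $v$, so they persist in $V\otimes_kD$.

Suppose that $\pi$ and $P$ satisfied~\eqref{d.crit} in $V\otimes_kD$. Then $P$
would contain some $p$ with $\varepsilon(p)=1$. By the choice of $u$ we have
$u_{<n}\,p\in N_P\subseteq\ker\pi$. So $\pi\theta p\equiv\sigma_n$ modulo $K_n$
for all $n$, contradicting~\eqref{d.nolimit}.
\end{proof}

By Corollary~\ref{C.stable}, these examples satisfy the conditions of
Corollary~\ref{C.summand}. Thus the property of having a strong inner inverse
does not pass to direct summands, and for linear maps it does not follow from
solvability of Nielsen's relations.

Next we show that the bound on the dimension in Theorem~\ref{T.ctbl} is sharp.

\begin{proposition}\label{P.aleph1}
Over every division ring $D$ there is an endomorphism of a space of dimension
$\aleph_1$ which has $V_\infty=0$ and $I=\N$, and hence
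satisfies~\eqref{d.main}, but which has no filtered retraction, and hence no
strong inner inverse.
\end{proposition}

\begin{proof}
Let $k$ be the prime field of $D$, let $I=\N$, and let $\Gamma$ be a set of
cardinality $\aleph_1$. Choose $u_\gamma\in k[[x]]$ $(\gamma\in\Gamma)$ which,
together with $1$, are linearly independent over $k(x)$. Let $L$ be the
intersection of $k[[x]]$ with the $k(x)$-span of $1$ and the $u_\gamma$. Define
$\varphi:L\to\bigoplus_\Gamma E$ by letting the $\gamma$-component of
$\varphi(g)$ be the class of the coefficient of $u_\gamma$ in $g$. Form
$V(\varphi)$ as before, but with $\bigoplus_\Gamma B$ and $\bigoplus_\Gamma B'$
in place of $B$ and $B'$. The proof of~\eqref{d.pure} is unchanged. So the space
$V=V(\varphi)\otimes_kD$, of dimension $\aleph_1$, has $V_\infty=0$ and
$I=\N$, and its filtered kernel is a direct sum of copies of the previous one,
indexed by $\Gamma$. Since $N_P=0$ for every $P$, Lemma~\ref{L.closed}(i)
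gives~\eqref{d.main}.

Let $z_\gamma$ and $\sigma_{\gamma,n}$ be the copies of $z$ and $\sigma_n$ in
the summand indexed by $\gamma$. The vectors $c=(0,1)$ and
$v_\gamma=(z_\gamma,u_\gamma)$ of $V$ satisfy
\[
v_\gamma\equiv(u_\gamma)_{<n}\,c+\sigma_{\gamma,n}\pmod{x^nV}.
\]
Suppose $\pi$ is a filtered retraction. The vectors $\pi(x^jc)$ $(j\in\N)$
involve only countably many summands, so there is a $\gamma$ at which all their
components are zero. The $\gamma$-component of $\pi v_\gamma$ then
contradicts~\eqref{d.nolimit}.
\end{proof}

We arranged these examples so as to survive extension of scalars. We do not
know whether that precaution was needed.

\begin{question}
If an endomorphism of a vector space over a field acquires a strong inner
inverse over some extension field, must it have one over the original field?
\end{question}

\section{Why one must search for a transversal}\label{S.analytic}

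Condition~\eqref{d.main}, unlike~\eqref{d.inf}, asserts the existence of a
subspace. Let us show that some such quantifier is unavoidable.

Let $k$ be a countable field, and $W$ a discrete $k$-vector space of dimension
$\aleph_0$. Under pointwise convergence, $\End(W)$ is a Polish space, and
composition is continuous. A condition on $x$ built from equations between
vectors by negation, countable conjunction, and quantification over vectors,
scalars and integers defines a Borel set. Condition~\eqref{d.inf} is of this
kind.

Let $\Sigma$ be the set of finite sequences of natural numbers. We write $|s|$
for the length of a sequence $s$, and $s|n$ for its initial segment of length
$n$. A \emph{tree} is a subset of $\Sigma$ closed under taking initial
segments. A \emph{branch} of a tree is an infinite sequence all of whose finite
initial segments lie in it. The trees form a closed subset of $2^\Sigma$. We
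shall use the classical fact that the trees having a branch form a complete
analytic subset of this space, and so not a Borel subset
\cite[Theorem~27.1]{Kechris}.

\begin{theorem}\label{T.analytic}
For $k$ and $W$ as above, the set of elements of $\End(W)$ having a strong
inner inverse is complete analytic. In particular, it is not Borel.
\end{theorem}

For the proof we shall apply the construction of \S\ref{S.ceg} with
$J=\{1,2,4,8,\dots\}$ and $I=\N\setminus J$, arranging that the usable
transversals encode branches. Let $A\subseteq k[[x]]$ be the $k$-space of
series involving only exponents in $J$. Put
\[
\Omega=\textstyle\bigoplus_{n\in\N}k((x))\,e_n,\qquad
\Omega^+=\bigoplus_{n\in\N}k[[x]]\,e_n,
\]
and topologize $\Omega$ by the subgroups $x^n\Omega^+$. Fix an injection
$\nu:\Sigma\to\N\setminus\{0\}$, and let
\[
c_\emptyset=e_0,\qquad c_s=e_{|s|}+x^{\nu(s)}e_0\quad(s\neq\emptyset).
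\]
No two of the $c_s$ are proportional over $k((x))$. For $s\in\Sigma$, put
\[
P_s=\textstyle\sum_{n\leq|s|}k\,c_{s|n},\qquad M_s=\sum_{n\leq|s|}A\,c_{s|n}.
\]
Since the $c_{s|n}$ are part of a $k[[x]]$-basis of $\Omega^+$, the set $M_s$
is closed in $\Omega$.

Call $(a,b)\in\Omega^+\times\Omega^+$ a \emph{test pair} if, for some $n$, we
have $a\equiv e_n$ and $b\equiv e_{n+1}$ modulo $x\Omega^+$. Say that this pair
has \emph{label} $\tau\in\Sigma$ if $|\tau|=n+1$ and
$(fa,fb)=(c_{\tau|n},c_\tau)$ for some $f\in k(x)$. A test pair has at most one
label.

\begin{lemma}\label{L.generic}
Let $(a,b)$ be a test pair, $\Lambda'$ a countable $k(x)$-subspace of $\Omega$,
and $r\in\N$. Then there are $u,u'\in A\cap x^rk[[x]]$ such that $g=ua+u'b$
does not lie in $\Lambda'$, and has the following property. Whenever
$fg+h\in M_s$, with $0\neq f\in k(x)$, $h\in\Lambda'$ and $s\in\Sigma$, the
pair $(a,b)$ has a label which is an initial segment of $s$, and $h\in M_s$.
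\end{lemma}

\begin{proof}
The pairs $(u,u')$ of elements of $A\cap x^rk[[x]]$ form, in the $x$-adic
metric, a complete space with no isolated points. For each of the countably
many triples $(f,h,s)$, the condition $f(ua+u'b)+h\in M_s$ defines a closed
subset $X_{f,h,s}$. As $a$ and $b$ are linearly independent over $k((x))$, only
countably many pairs have $ua+u'b\in\Lambda'$. By Baire's theorem we can choose
$(u,u')$ different from all of these, and outside every $X_{f,h,s}$ that has
empty interior.

Suppose $fg+h\in M_s$. Then $X_{f,h,s}$ has an interior point. Adding $x^j$ to
either coordinate of that point, we find that $x^jfa$ and $x^jfb$ lie in $M_s$
for all large $j\in J$. Now $d=0$ is the only integer such that $j+d\in J$ for
all large $j\in J$. Hence the coordinates of $fa$ and $fb$ with respect to the
$c_{s|i}$ are constants; that is, $fa,fb\in P_s$. It follows that $fg\in M_s$,
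and so $h\in M_s$.

Reduction modulo $x\Omega^+$ is injective on $P_s$, and sends $c_{s|i}$ to the
class of $e_i$. Thus both $a$ and $fa$ lie in $\Omega^+\setminus x\Omega^+$, so
$f$ is a unit of $k[[x]]$. If $a\equiv e_n$, comparison of reductions gives
$|s|\geq n+1$, $fa=f(0)c_{s|n}$ and $fb=f(0)c_{s|(n+1)}$. So $(a,b)$ has label
$s|(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.analytic}]
The pairs $(x,y)$ satisfying~\eqref{d.rels} form a closed set, so the set in
question is analytic. It remains to attach to each tree $Y$, continuously, an
endomorphism which has a strong inner inverse if and only if $Y$ has a branch.

Let $\Lambda_0$ be the $k(x)$-span of the $e_n$. Suppose we have constructed
$\Lambda_{m-1}$, with a $k(x)$-basis consisting of the $e_n$ and elements
$g_1,\dots,g_{m-1}$. Select a test pair $(a,b)$ in $\Lambda_{m-1}$, to be
called the $m$th pair. Take $r$ so large that all coordinates of $x^ra$ and
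$x^rb$ in this basis lie in $xk[[x]]$. Let $g_m=ua+u'b$ be given by
Lemma~\ref{L.generic} with $\Lambda'=\Lambda_{m-1}$, and let
$\Lambda_m=\Lambda_{m-1}\oplus k(x)g_m$. Since each $\Lambda_m$ is countable,
we can make the selections so that every test pair in
$\Lambda=\bigcup_m\Lambda_m$ is eventually used. Let $L=\Lambda\cap\Omega^+$.
Then $L\cap x^n\Omega^+=x^nL$, and the classes of the $e_n$ form a basis of
$L/xL$.

Given a tree $Y$, let $\Phi_Y:\Lambda\to k(x)$ be the $k(x)$-linear map with
\[
\Phi_Y(e_n)=0,\qquad
\Phi_Y(g_m)=\begin{cases}
0&\text{if the $m$th pair has a label belonging to $Y$,}\\
1&\text{otherwise.}\end{cases}
\]
Let $\varphi_Y:L\to E$ send $g$ to the class of $\Phi_Y(g)$, and let
$V=V(\varphi_Y)$. Our choice of $r$ ensures that, in the notation of the $m$th
step,
\begin{equation}\label{d.small}
u\,\varphi_Y(a)=u'\varphi_Y(b)=0.
\end{equation}

Fix a $k$-linear section $\rho:E\to B'$ of the quotient map. Then
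$(t,g)\mapsto(t+\rho\varphi_Y(g),\,g)$ identifies $V$ with the space
$B\oplus L\cong W$, which does not depend on $Y$. On that space $x$ becomes
\[
(t,g)\ \longmapsto\ \bigl(xt+x\rho\varphi_Y(g)-\rho\varphi_Y(xg),\ xg\bigr).
\]
For fixed $(t,g)$, this value depends only on whether finitely many particular
sequences lie in $Y$. So our endomorphism depends continuously on $Y$.

Suppose it has a strong inner inverse, and take $\pi$ and $P$ as in
Theorem~\ref{T.crit}. Since $P$ maps onto $L/xL$, it contains vectors
$p_n=(t_n,a_n)$ with $a_n\equiv e_n$ modulo $xL$. Fix $n$. Then $(a_n,a_{n+1})$
is the $m$th pair for some $m$; write $g_m=ua_n+u'a_{n+1}$ as above. If this
pair had no label in $Y$, then $\varphi_Y(g_m)=[z]$, and by~\eqref{d.small},
the vector
\[
v=(ut_n+u't_{n+1}+z,\ g_m)
\]
would lie in $V$. By~\eqref{d.pure},
$v\equiv u_{<l}\,p_n+u'_{<l}\,p_{n+1}+\sigma_l$ modulo $x^lV$ for every $l$. The
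first two terms lie in $N_P\subseteq\ker\pi$, so $\pi v$ would
contradict~\eqref{d.nolimit}. Hence each $(a_n,a_{n+1})$ has a label
$\tau_n\in Y$, of length $n+1$. Now $a_{n+1}$ is proportional both to
$c_{\tau_n}$ and to $c_{\tau_{n+1}|(n+1)}$. So $\tau_{n+1}$ extends $\tau_n$
for every $n$, and $Y$ has a branch.

Conversely, let $\beta$ be a branch of $Y$. The vectors $(0,c_{\beta|n})$ lie
in $V$, and span a transversal $P$. By Theorem~\ref{T.ctbl}, it suffices to
show that every $(t,g)\in\ov{N_P+K}$ lies in $\ov{N_P}+K$. The $c_{\beta|n}$
form a $k[[x]]$-basis of $\Omega^+$. In this basis, $g$ has only finitely many
nonzero coordinates, and each lies in $\bigcap_l(A+x^lk[[x]])=A$. So $g\in M_s$
for some initial segment $s$ of $\beta$.

We claim that $\Phi_Y$ vanishes on $\Lambda_m\cap M_s$ for all $m$. This is
clear for $m=0$. If $fg_m+h\in M_s$ with $f\neq0$ and $h\in\Lambda_{m-1}$, then
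by Lemma~\ref{L.generic}, $h\in M_s$, and the $m$th pair has a label which is
an initial segment of $s$, and hence belongs to $Y$. So $\Phi_Y(g_m)=0$, and
the claim follows by induction.

Thus $\varphi_Y(g)=0$, so $t\in B$ and $(0,g)\in V$. Truncating the coordinates
of $g$ and using~\eqref{d.pure}, we see that $(0,g)\in\ov{N_P}$. Finally, since
$N_P\subseteq0\oplus L$, we have $t\in K+x^lB'$ for all $l$. So
$xt\in\bigcap_lx^lB'=0$, and $t\in K$. Hence $(t,g)\in\ov{N_P}+K$, as required.
\end{proof}

\end{document}
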